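\documentclass[reprint,amsmath,amssymb,aps,pra,onecolumn]{revtex4-1}
\usepackage{bm}
\newcommand{\B}{\mathrm{B}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\kB}{k_{\mathrm B}}
\newcommand{\br}{\bm{r}}
\newcommand{\bp}{\bm{p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Damping of the in-phase dipole mode of a trapped Bose--Fermi-mixture gas\\ beyond the moment method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The in-phase dipole mode of a normal, harmonically trapped Bose--Fermi mixture is analyzed with the full linearized collision integral and without mean-field terms.
For a small difference $\delta$ between the trap frequencies, moment and memory-matrix calculations predict a damping rate proportional to $\delta^2$.
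We construct the mode without truncation and prove that it decays exponentially, up to an error that vanishes uniformly in time as $\delta\to0$.
We find two regimes, separated by the mass ratio $m_\B/m_\F=2$.
Below this ratio the rate is quadratic, with a coefficient strictly larger than that of the moment method.
Above it the quadratic law fails: the rate scales as $|\delta|^{1+2m_\F/m_\B}$ times a power of $\ln(1/|\delta|)$, and we obtain its exact prefactor.
The ratio of the frequency shift to the damping rate then depends only on the masses.
These results hold at any fixed collision strength and at any fixed temperature in the normal phase.
\end{abstract}
\maketitle

\section{Introduction}

Center-of-mass oscillations give direct access to the friction between the components of an ultracold mixture.
When collisions are frequent, two clouds with different trap frequencies lock together and oscillate in phase.
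This has been observed in Bose--Fermi mixtures~\cite{ferlaino,delehaye} and in Fermi--Fermi mixtures~\cite{gensemer,ye}.
For equal trap frequencies the locked motion is the undamped Kohn mode~\cite{kohn}.
Its damping at a small detuning $\delta=\omega_\F-\omega_\B$ therefore shows how a weakly broken conservation law relaxes.

The standard description keeps only the position and the momentum of each cloud~\cite{ferrari,chiacchiera}.
Asano, Watabe, and Nikuni~\cite{asano} derived it for a Bose--Fermi mixture by the moment method and followed its modes from the collisionless to the hydrodynamic regime.
They found that one oscillating mode survives, with frequency and damping rate
\begin{equation}
\Omega_{\rm in}^2=\xi_\B\omega_\B^2+\xi_\F\omega_\F^2,\qquad
\Gamma_{\rm in}=\tau\xi_\B\xi_\F\frac{(\omega_\B^2-\omega_\F^2)^2}{2\Omega_{\rm in}^2}
\simeq2\tau\xi_\B\xi_\F\,\delta^2 .
\label{eq:moment}
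\end{equation}
Here $\xi_{\B,\F}$ are the mass fractions and $\tau$ is the relaxation time of the relative velocity.
The last form also follows from their secular equation without mean field at any fixed $\tau$ as $\delta\to0$.
Bamler and Rosch~\cite{bamler} had obtained a quadratic law for two fermionic species with the memory matrix, and the same four-variable model is used to analyze recent experiments~\cite{ye}.

A single relaxation time cannot describe the edge of a cloud, where collisions are rare.
This region is known to affect spin diffusion and spin drag~\cite{bruun,goulko}.
In the mathematical literature, exponential relaxation to the undamped modes has been proved for collision operators of spatially uniform strength~\cite{carrapatoso}, and algebraic upper bounds for the density-weighted operator of one species in anharmonic traps~\cite{he}.
These studies do not determine the damping of the locked mode, and they leave open whether Eq.~\eqref{eq:moment} survives when the truncation is removed.

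In this paper we answer this question for the linearized Boltzmann equation without mean field.
The answer is controlled by
\begin{equation}
\kappa=2m_\F/m_\B .
\end{equation}
For $\kappa>1$ the damping rate is quadratic in $\delta$, but its coefficient always exceeds that in Eq.~\eqref{eq:moment}.
For $\kappa<1$ it is proportional to $|\delta|^{1+\kappa}$ up to a logarithmic factor, and we determine its leading term exactly.
The damping is then due to fermions that circle the bosonic cloud and, having no $s$-wave collisions among themselves, fail to lock to it.
A modified golden rule of this kind is known for threshold eigenvalues of Schr\"odinger operators~\cite{jensen}; here the exponent varies continuously with the mass ratio.

\section{Kinetic method}
\label{sec:method}

\subsection{Linearized Boltzmann equation}

We use the collision integrals of Ref.~\cite{asano} and drop the mean-field potentials.
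Species $\alpha=\B,\F$ moves in the trap
\begin{equation}
U_\alpha=\tfrac12m_\alpha\omega_\alpha^2\,[\lambda^2(x^2+y^2)+z^2],\qquad
\omega_\B=\omega,\quad\omega_\F=\omega+\delta .
\end{equation}
With $\beta=1/\kB T$, we write $V=\beta U_\alpha$ and $E=V+\beta p^2/2m_\alpha$.
The equilibrium distribution is $f^0_\alpha=[\exp(E-\beta\mu_\alpha)-\eta_\alpha]^{-1}$, where $\eta_\B=1$ and $\eta_\F=-1$.

We fix the masses, $\omega$, $\lambda>0$, $T>0$, $\mu_\B<0$, $\mu_\F$, and the nonzero couplings $g_{\B\B}$ and $g_{\B\F}$, and we let $\delta\to0$.
The letter $c$ denotes positive constants that may depend on the fixed parameters but not on $\delta$.
We write $a\asymp b$ if $a/b$ lies between two such constants, and $a\simeq b$ if $a/b\to1$.

Set $f_\alpha=f_\alpha^0+W_\alpha h_\alpha$ with $W_\alpha=f^0_\alpha(1+\eta_\alpha f^0_\alpha)$, and introduce the inner product
\begin{equation}
\ip gh=\sum_\alpha\int\frac{\ud^3r\,\ud^3p}{(2\pi\hbar)^3}\,W_\alpha\,g_\alpha^*h_\alpha .
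\end{equation}
Spaces with different $\delta$ are identified through multiplication by $W^{1/2}$.
The linearized equation is
\begin{equation}
\partial_th+(D+C)h=0,\qquad
D=\frac{\bp}{m_\alpha}\cdot\nabla_{\br}-\nabla U_\alpha\cdot\nabla_{\bp}.
\label{eq:LB}
\end{equation}
The streaming operator $D$ is anti-Hermitian and commutes with functions of $E$.
The collision operator $C\ge0$ is defined by
\begin{align}
\ip g{Ch}&=\frac14\int\ud\Lambda_{\B\B}\,[g]^*[h]+\frac12\int\ud\Lambda_{\F\B}\,[g]^*[h],
\qquad[h]=h_1+h_2-h_3-h_4,
\label{eq:C}\\
\ud\Lambda_{\alpha\alpha'}&=\frac{2\pi g_{\alpha\alpha'}^2}{\hbar}(1+\delta_{\alpha\alpha'})\,
f_1^0f_2^0(1+\eta_{\alpha'}f_3^0)(1+\eta_\alpha f_4^0)\,\mathcal D\,
\frac{\ud^3r\prod_{i=1}^4\ud^3p_i}{(2\pi\hbar)^9}.
\end{align}
Particles 1 and 4 belong to species $\alpha$, and particles 2 and 3 to species $\alpha'$.
The factor $\mathcal D$ is the product of the Dirac functions for momentum and energy conservation.

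\subsection{Dipole variables}

Let $N_\alpha$ be the particle numbers, $M_\alpha=m_\alpha N_\alpha$, and $\xi_\alpha=M_\alpha/(M_\B+M_\F)$.
Define $\varphi_\alpha=(p_z+\ui m_\alpha\omega_\alpha z)/\sqrt{2M_\alpha\kB T}$ on species $\alpha$, and $\varphi_\alpha=0$ on the other species.
These two functions are orthonormal.
They satisfy $D\varphi_\alpha=\ui\omega_\alpha\varphi_\alpha$ and $|\varphi_\alpha|^2=E_z/N_\alpha$, where $E_z$ is the axial part of $E$.
The in-phase and out-of-phase combinations are
\begin{equation}
u=\sqrt{\xi_\B}\,\varphi_\B+\sqrt{\xi_\F}\,\varphi_\F,\qquad
w=\sqrt{\xi_\B}\,\varphi_\F-\sqrt{\xi_\F}\,\varphi_\B .
\end{equation}
We put $\bar\omega=\xi_\B\omega_\B+\xi_\F\omega_\F=\Omega_{\rm in}+O(\delta^2)$, $A=D-\ui\bar\omega$, and $\delta_\alpha=\omega_\alpha-\bar\omega$, so that $\delta_\F=\xi_\B\delta$ and $\delta_\B=-\xi_\F\delta$.
Collisions conserve both particle numbers and the total momentum, and hence
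\begin{equation}
Cu=0,\qquad Au=\ui\tilde\delta\,w,\qquad\tilde\delta=\sqrt{\xi_\B\xi_\F}\,\delta .
\label{eq:Au}
\end{equation}

We normalize $\tau$ by its role in the moment equations: a rigid counterflow produces the friction force $M_+(v_\F-v_\B)/\tau$, where $M_+^{-1}=M_\B^{-1}+M_\F^{-1}$.
In a Bose--Fermi collision $[w]=(p_{1z}-p_{4z})/\sqrt{2M_+\kB T}$, so that
\begin{equation}
\frac1\tau=\frac{\beta}{2M_+}\int\ud\Lambda_{\F\B}\,(p_{1z}-p_{4z})^2=2\ip w{Cw}.
\label{eq:tau}
\end{equation}

\subsection{Collision kernel}

Following Grad~\cite{grad}, we write $C=\nu-K$.
The collision frequency $\nu(\br,\bp)$ collects the terms $g_i^*h_i$ in Eq.~\eqref{eq:C}, and $-K$ collects the terms $g_i^*h_j$ with $i\ne j$.
Kernel estimates for classical mixtures are known~\cite{bernhoff}.
We derive the version needed here, which is uniform in $\br$ and includes quantum statistics.

Since $\mu_\B<0$, we have $f_\alpha^0\asymp W_\alpha\asymp\ue^{-E}$ and $1+\eta_\alpha f^0_\alpha\asymp1$.
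The integral of $\mathcal D$ over the outgoing momenta is proportional to the relative speed.
Collisions with species $\alpha'$ therefore contribute $\asymp(1+p)\ue^{-\beta U_{\alpha'}}$ to $\nu$, with momenta measured in a fixed unit.
Bosons collide with both species, while fermions collide only with bosons.
Thus
\begin{equation}
\nu_\alpha\asymp(1+p)\,\ue^{-2V/\kappa_\alpha},\qquad
\kappa_\F=\frac{2m_\F\omega_\F^2}{m_\B\omega_\B^2}=\kappa+O(\delta),\qquad
\kappa_\B=\max\{2,4/\kappa_\F\}.
\label{eq:nu}
\end{equation}

The operator $\hat K=\nu^{-1/2}K\nu^{-1/2}$ is local in $\br$.
We show that its kernel, acting on $W^{1/2}h$, obeys
\begin{equation}
|\hat k(\br;\bp,\bp')|\le\frac{c\,\ue^{-c'|\bp-\bp'|^2}}{|\bp-\bp'|\sqrt{(1+p)(1+p')}} .
\label{eq:kernel}
\end{equation}
Consider the term $(i,j)$, call the other two particles $k$ and $l$, and let $\epsilon_i=\beta p_i^2/2m_i$.
Each participant has $W_i\nu_i\ge c(1+p_i)\ue^{-\epsilon_i}\ue^{-\beta(U_\alpha+U_{\alpha'})}$.
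The spatial factors cancel, and the kernel is at most $c\,I\,[(1+p_i)(1+p_j)]^{-1/2}$, with
\begin{equation}
I=\int\ud^3p_k\,\ud^3p_l\,\mathcal D\,\ue^{-(\epsilon_k+\epsilon_l)/2}.
\end{equation}
There are three cases.

(a) If $i$ and $j$ are on the same side of the collision, then $I\le c(p_i+p_j)\ue^{-(\epsilon_i+\epsilon_j)/2}$.

(b) Suppose that they are on opposite sides and $m_i=m_j$.
Then $m_k=m_l=m$ and $\epsilon_k+\epsilon_l=\beta(|\bp_k+\bp_l|^2+|\bp_i-\bp_j|^2)/4m$.
Energy conservation restricts $\bp_k+\bp_l$ to a plane, with a Jacobian $c/|\bp_i-\bp_j|$.
Hence $I\le c|\bp_i-\bp_j|^{-1}\ue^{-\beta|\bp_i-\bp_j|^2/8m}$.

(c) Suppose that they are on opposite sides and $m_i\ne m_j$.
Then $\bp_k$ is restricted to a sphere, and $\int\ud^3p_k\ud^3p_l\,\mathcal D$ is proportional to its radius, which is at most $c(p_i+p_j)$.
If $\bp_k=\bp_l=0$, the conservation laws force $\bp_i=\bp_j=0$.
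By homogeneity and compactness of the unit sphere, $\epsilon_k+\epsilon_l\ge c(\epsilon_i+\epsilon_j)$ in every collision.
Hence $I\le c(p_i+p_j)\ue^{-c'(p_i^2+p_j^2)}$.

Each case implies Eq.~\eqref{eq:kernel}.
By Young's inequality, $K$ and $\hat K$ are bounded uniformly in $\delta$, and
\begin{equation}
\|\hat K\,1_{p>p_0}\|\le c\,p_0^{-1/2}.
\label{eq:largep}
\end{equation}
Thus $D+C$ is a bounded perturbation of $D+\nu$.
Since $C\ge0$, the evolution $\ue^{-t(D+C)}$ is a contraction.

\subsection{Collisions along an orbit}

Along a harmonic orbit the potential energy is $V(t)=[E+X(t)]/2$, where
\begin{equation}
X(t)=
\begin{cases}
q\cos(2\omega_\alpha t+\theta_1),&\lambda=1,\\
q\cos(2\lambda\omega_\alpha t+\theta_1)+E_z\cos(2\omega_\alpha t+\theta_2),&\lambda\ne1 .
\end{cases}
\label{eq:X}
\end{equation}
In terms of the angular momentum $\bm\ell$, we have $q^2=E^2-(\beta\omega_\alpha\ell)^2$ in the first line and $q^2=(E-E_z)^2-(\beta\lambda\omega_\alpha\ell_z)^2$ in the second.
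We define $Y=q$ for $\lambda=1$ and $Y=q+E_z$ for $\lambda\ne1$.
Then $|X|\le Y$, and the orbits with $Y=0$ are circles.

There is a fixed time $t_0$ such that, over any interval of length $t_0$, the mean of $X$ is at most $Y/30$ and the mean of $X^2$ is at least $Y^2/5$.
For $\lambda\neq1$ this uses the fact that the two frequencies in Eq.~\eqref{eq:X} differ.
The mean of $|X|$ is then at least $Y/5$, and that of $\max\{-X,0\}$ is at least $Y/12$.
Hence $X\le-Y/24$ on at least $1/24$ of the interval.
At those times the kinetic part of $E$ is at least $E/2$, and Eq.~\eqref{eq:nu} gives
\begin{equation}
\int_0^t\nu_\alpha\,\ud t'\ge c\,t\,\sqrt{1+E}\;\ue^{-(E-Y/24)/\kappa_\alpha}\qquad(t\ge t_0).
\label{eq:window}
\end{equation}

Let $P_t=\exp(-\int_{-t}^0\nu\,\ud t')$ be the probability that an atom has not collided during the preceding time $t$.
We need the decreasing functions $S_\alpha(t)=\ip{\varphi_\alpha}{P_t\varphi_\alpha}$.
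For bosons $\kappa_\B\ge2$, so $P_t\le c\,t^{-3/2}\ue^{3E/4}$ and
\begin{equation}
S_\B(t)\le c\,(1+t)^{-3/2}.
\label{eq:SB}
\end{equation}
For fermions, the action-angle variables of the oscillator give
\begin{equation}
S_\F(t)=Z\int_0^\infty\ud E\;\ue^{-\beta\mu_\F}W_\F\int_{Y\le E}\ud\mathfrak m_E\,P_t,\qquad
Z=\frac{\ue^{\beta\mu_\F}}{-\mathrm{Li}_3(-\ue^{\beta\mu_\F})},
\end{equation}
where the measure, of total weight $E^3/6$, is
\begin{equation}
\ud\mathfrak m_E=\frac E3\,q\,\ud q\,\frac{\ud\theta_1}{2\pi}\quad(\lambda=1),\qquad
\ud\mathfrak m_E=\frac{q\,\ud q\,E_z\,\ud E_z}{\sqrt{(E-E_z)^2-q^2}}\,\frac{\ud\theta_1\ud\theta_2}{4\pi^2}\quad(\lambda\ne1).
\end{equation}
At fixed $Y$ and large $E$ we have $\ud\mathfrak m_E\simeq E^{\pm1}\ud\mathfrak m$, which defines an $E$-independent measure $\ud\mathfrak m$.
Here and below the upper sign refers to $\lambda=1$.

In the same limit all local occupation numbers tend to zero, and the fermion is much faster than a thermal boson.
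Its collision frequency is then $4\pi a_{\B\F}^2n_\B p/m_\F$ to leading order, where $a_{\B\F}$ is the scattering length and $n_\B$ the boson density.
Uniformly along the orbit,
\begin{equation}
\nu_\F\simeq\nu_0\sqrt E\,\ue^{-(E+X)/\kappa_\F},\qquad
\nu_0=4\pi a_{\B\F}^2\,\ue^{\beta\mu_\B}\Bigl(\frac{m_\B\kB T}{2\pi\hbar^2}\Bigr)^{3/2}\sqrt{\frac{\kB T}{m_\F}} .
\label{eq:nu0}
\end{equation}
Let $\mathcal A$ be the long-time average of $\ue^{-X/\kappa}$, and set
\begin{equation}
J=\int\ud\mathfrak m\,\mathcal A^{-\kappa},\qquad\gamma=\pm1-\kappa/2 .
\label{eq:J}
\end{equation}
The integral is finite because $\mathcal A\ge\ue^{Y/(24\kappa)}/24$.
With $J_0=\int_0^\infty q\,I_0(q/\kappa)^{-\kappa}\ud q$, where $I_0$ is the modified Bessel function, we have $J=J_0/3$ for $\lambda=1$ and $J=J_0^2$ for irrational $\lambda$.

We now show that, as $t\to\infty$ and $\delta\to0$ in any manner,
\begin{equation}
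S_\F(t)\simeq ZJ\,\Gamma_{\rm E}(1+\kappa)\,(\nu_0t)^{-\kappa_\F}(\kappa\ln\omega t)^{\pm1-\kappa_\F/2},
\label{eq:SF}
\end{equation}
where $\Gamma_{\rm E}$ is Euler's gamma function.
Let $E_t\simeq\kappa\ln\omega t$ be the larger root of $\nu_0t\sqrt{E_t}\,\ue^{-E_t/\kappa_\F}=1$, and write $E=E_t+a$.
For $E<E_t/2$, Eq.~\eqref{eq:window} gives $P_t\le\exp(-ct^{1/3})$, which is negligible.
For $E\ge E_t/2$ it gives
\begin{equation}
\ue^{-\beta\mu_\F}W_\F P_t\le\ue^{-E_t}\,\ue^{-a}\exp\bigl[-c\,\ue^{(Y/24-a)/\kappa_\F}\bigr].
\label{eq:dom}
\end{equation}
The $a$ integral of the right-hand side is at most $c\,\ue^{-E_t-Y/24}$.
The region $Y>E_t/8$ contributes $\ue^{-E_t}O(E_t^3\ue^{-E_t/192})$ and is also negligible.
In the remaining region $\ud\mathfrak m_E\le c(1+|a|)E_t^{\pm1}\ud\mathfrak m$, so Eq.~\eqref{eq:dom} permits dominated convergence.
At fixed $a$, amplitudes, and phases, Eq.~\eqref{eq:nu0} gives $P_t\to\exp(-\mathcal A\,\ue^{-a/\kappa})$.
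Equation~\eqref{eq:SF} now follows from
\begin{equation}
\int_{-\infty}^\infty\ud a\,\ue^{-a}\exp(-\mathcal A\,\ue^{-a/\kappa})=\Gamma_{\rm E}(1+\kappa)\mathcal A^{-\kappa},\qquad
\ue^{-E_t}=(\nu_0t\sqrt{E_t})^{-\kappa_\F}.
\end{equation}

\subsection{Response of atoms between collisions}

We call the case $\kappa>1$, together with the case $\kappa=1$, $\lambda\ne1$, the \emph{quadratic regime}.
These are exactly the cases in which $S_\F$ is integrable at $\delta=0$.
With $L=\ln(\omega/|\delta|)$, we introduce a time scale $\cG$ and a rate $s$:
\begin{equation}
\omega\cG=
\begin{cases}
1,&\text{quadratic regime},\\
L^{3/2},&\kappa=\lambda=1,\\
|\delta/\omega|^{\kappa-1}L^\gamma,&\kappa<1,
\end{cases}
\qquad s=\delta^2\cG .
\end{equation}
In all cases $\delta\cG\to0$, so $s=o(\delta)$.
The rate $s$ will turn out to be of the order of the damping rate.

The operator $R=(s+A+\nu)^{-1}$ is given explicitly by
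\begin{equation}
Rh=\int_0^\infty\ud t\,\ue^{-(s-\ui\bar\omega)t}P_t\;h\circ\Phi_{-t},
\label{eq:R}
\end{equation}
where $\Phi_t$ is the flow in phase space.
Applying the identity $\re\ip g{(s+A+\nu)g}=s\|g\|^2+\|\nu^{1/2}g\|^2$ and its adjoint version, we obtain
\begin{equation}
\|\hat R\|\le1,\qquad\|R\nu^{1/2}\|\le s^{-1/2},\qquad
\|\nu^{1/2}R\varphi_\alpha\|^2,\ \|\nu^{1/2}R^\dagger\varphi_\alpha\|^2\le\re G_\alpha ,
\label{eq:Rbounds}
\end{equation}
where $\hat R=\nu^{1/2}R\nu^{1/2}$ and
\begin{equation}
G_\alpha=\ip{\varphi_\alpha}{R\varphi_\alpha}=\int_0^\infty\ud t\,\ue^{-(s+\ui\delta_\alpha)t}S_\alpha(t).
\end{equation}
On a set of bounded $E$, the function $\nu$ has a positive lower bound.
On such a set $R$ is bounded uniformly and has a limit as $\delta\to0$.

Equation~\eqref{eq:SB} shows that $G_\B$ tends to the finite value $\int_0^\infty S_\B\,\ud t$ at $\delta=0$.
For fermions,
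\begin{equation}
G_\F\simeq
\begin{cases}
\displaystyle\int_0^\infty S_\F\big|_{\delta=0}\,\ud t,&\text{quadratic regime},\\[2ex]
\displaystyle\frac{2ZJ}{3\nu_0}L^{3/2},&\kappa=\lambda=1,\\[2ex]
\displaystyle\frac{\pi\kappa ZJ}{\sin\pi\kappa}\,\frac{|\delta_\F|^{\kappa-1}}{\nu_0^\kappa}(\kappa L)^\gamma\,
\ue^{-\ui\pi(1-\kappa)\sgn\delta/2},&\kappa<1 .
\end{cases}
\label{eq:GF}
\end{equation}
To prove this, put $t=b/|\delta_\F|$.
Because $\ue^{-st}S_\F$ decreases, the part $b>b_1$ of the integral is at most $2S_\F(b_1/|\delta_\F|)/|\delta_\F|$ in modulus.
For $b\le b_1$ we may replace $\ue^{-st}$ by 1, and $\kappa_\F$ by $\kappa$ in Eq.~\eqref{eq:SF}, since $\delta L\to0$.

In the quadratic regime we take $b_1=1$; the tail vanishes and dominated convergence applies to the rest.
For $\kappa=\lambda=1$ we again take $b_1=1$.
The tail and the replacement of the phase factor by 1 both cost $O(L^{1/2})$, while $\int(\ln\omega t)^{1/2}\ud t/t\simeq2L^{3/2}/3$.
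For $\kappa<1$ we have $S_\F\le c|\delta|^\kappa L^\gamma b^{-\kappa'}$ on $b\le b_1$, for any fixed $\kappa'\in(\kappa,1)$.
We let $\delta\to0$, then $b_1\to\infty$, and use $\int_0^\infty b^{-\kappa}\ue^{-\ui b}\ud b=\Gamma_{\rm E}(1-\kappa)\ue^{-\ui\pi(1-\kappa)/2}$.
This proves Eq.~\eqref{eq:GF}.
In particular, $G_\alpha=O(\cG)$ for both species.

Two further bounds follow from Eq.~\eqref{eq:window}.
Put $\sigma=\ue^{-E/\kappa_\alpha}$, so that $\int_0^\infty P_t\,\ud t\le c/\sigma$.
Since $P_t$ decreases, Eq.~\eqref{eq:R} gives $|R\varphi_\alpha|\le c|\varphi_\alpha|\min\{1/|\delta|,1/\sigma\}$.
By dominated convergence,
\begin{equation}
|\delta|\,\|R\varphi_\alpha\|\to0 .
\label{eq:small}
\end{equation}

Next consider slow atoms far from the center, $\mathcal S=\{p\le p_0,\ r\ge r_0\}$.
On this set $E-V$ is bounded, so $\nu\le c\sigma^2$, with constants that now depend on $p_0$.
It follows that $\nu^{1/2}|R\varphi_\alpha|\le c|\varphi_\alpha|$ on $\mathcal S$.
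Moreover, $\int_0^\infty P_t\,\nu\circ\Phi_{-t}\,\ud t\le1$, and the Cauchy--Schwarz inequality gives $|R\nu^{1/2}h|^2\le\int_0^\infty P_t\,|h\circ\Phi_{-t}|^2\ud t$.
We multiply by $1_{\mathcal S}\nu W$ and integrate, using Liouville's theorem.
This bounds $\|1_{\mathcal S}\hat R\|^2$ by the largest value of $c\sigma$ on the orbits that meet $\mathcal S$, and these orbits have $E\ge cr_0^2$.
Therefore, at fixed $p_0$ and uniformly in $\delta$,
\begin{equation}
\|1_{\mathcal S}\hat R\|+\|1_{\mathcal S}\nu^{1/2}R\varphi_\alpha\|\to0\qquad(r_0\to\infty).
\label{eq:tight}
\end{equation}

\subsection{Response with the full collision integral}
\label{subsec:full}

We now restore $K$.
Let $j$ be a linear combination of $\varphi_\B$ and $\varphi_\F$, and let $g$ be the unique solution of
\begin{equation}
(s+A+C)g=j .
\label{eq:g}
\end{equation}
Like $j$, it is axisymmetric and odd under $(z,p_z)\to(-z,-p_z)$.
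The function $\hat g=\nu^{1/2}g$ satisfies
\begin{equation}
g=Rj+R\nu^{1/2}\hat K\hat g,\qquad\hat g=\nu^{1/2}Rj+\hat R\hat K\hat g .
\label{eq:int}
\end{equation}
We establish three properties.

\emph{(i) Compactness.
Suppose that $j\to j_*$ and that $\|\hat g\|$ is bounded along a sequence $\delta\to0$.
Along a subsequence, $\hat g$ converges weakly to some $\hat g_*$, and $\hat K\hat g\to\hat K\hat g_*$ in norm.
The function $g_*=\nu^{-1/2}\hat g_*$ solves $(A+C)g_*=j_*$ at $\delta=0$ in the sense of distributions.}

Choose a weakly convergent subsequence.
By Eqs.~\eqref{eq:largep}, \eqref{eq:tight}, and~\eqref{eq:int}, the part of $\hat g$ outside $\{p\le p_0,\ r\le r_0\}$ contributes arbitrarily little to $\hat K\hat g$, provided that first $p_0$ and then $r_0$ is large.
Inside this set, Eq.~\eqref{eq:kernel} shows that the momentum operator $g\mapsto\hat K1_{p\le p_0}\nu^{1/2}g$ is Hilbert--Schmidt, and continuous in $(\br,\delta)$ in that norm.
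It can thus be approximated uniformly by an operator that involves only finitely many averages $\int g\,\psi(\bp)\,\ud^3p$, with smooth, compactly supported $\psi$.

We use the velocity-averaging lemma~\cite{diperna}: if $\bp\cdot\nabla_{\br}g=a+\nabla_{\bp}\cdot\bm b$, with $g$, $a$, and $\bm b$ bounded in $L^2_{\rm loc}$, then such averages are bounded in $H^{1/4}_{\rm loc}$.
Equation~\eqref{eq:g} has this form.
By Rellich's theorem the averages converge in $L^2(r\le r_0)$, and so $\hat K\hat g$ converges in norm.
We can then pass to the limit in Eq.~\eqref{eq:g}.

The limit $g_*$ need not have a finite norm.
Let $\chi$ be the indicator function of $E\le E_1$.
Both $\chi g_*$ and $A\chi g_*=\chi Ag_*$ are square integrable, so $\re\ip{\chi g_*}{Ag_*}=0$.
It follows that
\begin{equation}
\ip{g_*}{Cg_*}=\lim_{E_1\to\infty}\re\ip{\chi j_*}{g_*},
\label{eq:energy}
\end{equation}
where the left-hand side means $\ip{\hat g_*}{(1-\hat K)\hat g_*}$.

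\emph{(ii) Uniqueness.
At $\delta=0$, an axisymmetric odd solution of $(A+C)g_*=0$ with $\|\nu^{1/2}g_*\|<\infty$ is a multiple of $u$.}

Equation~\eqref{eq:energy} gives $[g_*]=0$ in almost every collision.
The measurable collision invariants of one species are the combinations of $1$, $\bp$, and $p^2$~\cite{cercignani}, which fixes the form of the bosonic component.
After the same momentum and energy terms are subtracted from the fermionic component, the remainder takes equal values at almost all $\bp_1$ and $\bp_4$.
Thus
\begin{equation}
g_{*\alpha}=a_\alpha(\br)+\bm b(\br)\cdot\bp+e(\br)\,p^2/2m_\alpha .
\end{equation}
We compare powers of $\bp$ in $Dg_*=\ui\omega g_*$.
The cubic terms give $\nabla e=0$, and $e=0$ by parity.
The quadratic terms give $\partial_ib_j+\partial_jb_i=0$, so $\bm b$ is a rigid motion, and the symmetries leave only $\bm b=b_0\hat{\bm z}$.
The terms independent of $\bp$ then give $a_\alpha=\ui b_0m_\alpha\omega z$.
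Hence $g_*\propto u$.

\emph{(iii) Uniform bound.
For small $\delta$, every solution of Eq.~\eqref{eq:g} with $\ip{\nu u}g=0$ satisfies}
\begin{equation}
\|\hat g\|\le c\,\cG^{1/2}\|j\|,\qquad|\ip{\varphi_\alpha}g|\le c\,\cG\|j\| .
\label{eq:apriori}
\end{equation}

If the first bound failed, there would be a sequence $\delta\to0$ with $\|\hat g\|=1$ and $\cG^{1/2}\|j\|\to0$.
By (i), (ii), and the constraint, $\hat K\hat g\to0$ along a subsequence.
Equations~\eqref{eq:Rbounds} and~\eqref{eq:int} would then give $\|\hat g\|\to0$, a contradiction.
The second bound follows from the first, Eq.~\eqref{eq:Rbounds}, and
\begin{equation}
\ip{\varphi_\alpha}g=\ip{\varphi_\alpha}{Rj}+\ip{\nu^{1/2}R^\dagger\varphi_\alpha}{\hat K\hat g}.
\label{eq:overlap}
\end{equation}

\section{Results}

We first construct the in-phase mode and derive its decay law (Sec.~\ref{subsec:law}).
We then evaluate its damping rate in the quadratic regime (Sec.~\ref{subsec:quad}) and in the remaining, anomalous regime (Sec.~\ref{subsec:anom}).
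The temperature dependence and the relation to experiments are discussed in Secs.~\ref{subsec:temp} and~\ref{subsec:exp}.

\subsection{Decay law}
\label{subsec:law}

For every choice of the fixed parameters, we prove that
\begin{equation}
\lim_{\delta\to0}\ \sup_{t\ge0}\bigl\|\ue^{-t(D+C)}u-\ue^{-\ui\Omega t-\Gamma t}u\bigr\|=0,
\label{eq:law}
\end{equation}
where $\Gamma>0$ and $\Omega$ are given by Eq.~\eqref{eq:quad}, \eqref{eq:anom}, or~\eqref{eq:crit}, according to the regime.
Because it holds uniformly in time, Eq.~\eqref{eq:law} determines both $\Gamma$ and $\Omega$ up to $o(\Gamma)$.

We look for a function $g$ and a number $\zeta$ such that
\begin{equation}
(s+A+C)g=w+\zeta u,\qquad\ip{\nu u}g=0 .
\label{eq:corr}
\end{equation}
Pairing Eq.~\eqref{eq:g} with $u$ and using Eq.~\eqref{eq:Au} gives, for any source $j$,
\begin{equation}
\ip uj=\ui\tilde\delta\ip wg+s\ip ug .
\label{eq:pair}
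\end{equation}
If the solution with $j=u$ obeyed the constraint, Eqs.~\eqref{eq:apriori} and~\eqref{eq:pair} would give $1=O(\delta\cG)$, which is false for small $\delta$.
The constraint in Eq.~\eqref{eq:corr} can therefore be met by a unique $\zeta$.
The same two equations give $|\zeta|\le c|\delta|\cG(1+|\zeta|)$, so $\zeta\to0$.

Define
\begin{equation}
\Psi=u-\ui\tilde\delta g,\qquad
\Sigma=-\ui\tilde\delta\zeta=\tilde\delta^2\ip wg+o(s),\qquad
\Gamma=\re\Sigma,\quad\Omega=\bar\omega+\im\Sigma .
\label{eq:Sigma}
\end{equation}
Then $\Sigma=O(s)$, and Eqs.~\eqref{eq:Au} and~\eqref{eq:corr} give the exact relation
\begin{equation}
(A+C-\Sigma)\Psi=\ui\tilde\delta(\Sigma+s)g .
\label{eq:quasi}
\end{equation}
In Secs.~\ref{subsec:quad} and~\ref{subsec:anom} we show, without using Eq.~\eqref{eq:law}, that
\begin{equation}
\Gamma\asymp s,\qquad\cG^{-1/2}\hat K\hat g\ \text{ converges in norm}.
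\label{eq:two}
\end{equation}

These two facts imply the decay law.
From Eq.~\eqref{eq:int},
\begin{equation}
|\delta|\,g=|\delta|\,R(w+\zeta u)+\bigl(s^{1/2}R\nu^{1/2}\bigr)\bigl(\cG^{-1/2}\hat K\hat g\bigr).
\end{equation}
The first term tends to zero by Eq.~\eqref{eq:small}.
The operator $s^{1/2}R\nu^{1/2}$ has norm at most 1 and tends to zero on functions supported at bounded $E$, which are dense.
The second term therefore also tends to zero, and $\|\Psi-u\|=|\tilde\delta|\,\|g\|\to0$.
Since the evolution is a contraction, Duhamel's formula and Eq.~\eqref{eq:quasi} give, for all $t\ge0$,
\begin{equation}
\bigl\|\ue^{-t(D+C)}\Psi-\ue^{-\ui\Omega t-\Gamma t}\Psi\bigr\|
\le\frac{|\Sigma|+s}{\Gamma}\,|\tilde\delta|\,\|g\|\to0 .
\end{equation}
This proves Eq.~\eqref{eq:law}.

The law has two direct consequences.
First, displacing both clouds by $z_0$ corresponds to $h_\alpha=\beta m_\alpha\omega_\alpha^2z_0z$, which is a multiple of $\im u$ up to $O(\delta)$.
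Equation~\eqref{eq:LB} has real coefficients, so the center of each cloud follows
\begin{equation}
\langle z\rangle_\alpha(t)=z_0\bigl[\ue^{-\Gamma t}\cos\Omega t+o(1)\bigr]
\end{equation}
uniformly in time.
Second, the antiunitary map $h(\br,\bp)\mapsto h^*(\br,-\bp)$ sends $u$ to $-u$ and turns $D+C$ into its adjoint.
Equation~\eqref{eq:law} therefore also governs the center-of-mass amplitude for an arbitrary initial perturbation:
\begin{equation}
\ip u{h(t)}=\ue^{-\ui\Omega t-\Gamma t}\ip u{h(0)}+o(1)\,\|h(0)\| .
\end{equation}

\subsection{Quadratic regime}
\label{subsec:quad}

Here $\cG$ is constant, and $\hat g$ is bounded by (iii).
By (i), every weak limit point solves the problem
\begin{equation}
(D-\ui\omega+C)g_*=w,\qquad\ip{\nu u}{g_*}=0,\qquad\|\nu^{1/2}g_*\|<\infty
\label{eq:gstar}
\end{equation}
at $\delta=0$.
By (ii), its axisymmetric odd solution is unique.
Hence $\hat K\hat g\to\hat K\hat g_*$ in norm along the whole family.

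We pass to the limit in Eq.~\eqref{eq:overlap}.
The first term converges because $G_\B$ and $G_\F$ do.
In the second term, $\nu^{1/2}R^\dagger\varphi_\alpha$ is bounded and converges on sets of bounded $E$, so it converges weakly.
Thus $\ip wg$ has a limit $G_*$.
At $\delta=s=0$, Eq.~\eqref{eq:overlap} holds for $g_*$ with $\chi\varphi_\alpha$ in place of $\varphi_\alpha$.
Removing the cutoff gives $G_*=\lim_{E_1\to\infty}\ip{\chi w}{g_*}$.
With Eqs.~\eqref{eq:energy} and~\eqref{eq:Sigma}, we obtain
\begin{equation}
\Gamma=\xi_\B\xi_\F\ip{g_*}{Cg_*}\,\delta^2+o(\delta^2),\qquad
\Omega=\bar\omega+\xi_\B\xi_\F(\im G_*)\,\delta^2+o(\delta^2).
\label{eq:quad}
\end{equation}

We compare this with the moment method by a variational argument of the kind used for conductivities~\cite{jung}.
At $\delta=0$ we have $A\chi w=0$.
Pairing Eq.~\eqref{eq:gstar} with $\chi w$ and removing the cutoff gives $\ip w{Cg_*}=1$.
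The Cauchy--Schwarz inequality for $C$ and Eq.~\eqref{eq:tau} then yield
\begin{equation}
\ip{g_*}{Cg_*}\ge\frac1{\ip w{Cw}}=2\tau .
\end{equation}
This completes the proof of Eq.~\eqref{eq:two} in this regime.

Equality would require $Cg_*=2\tau Cw$.
Let $\chi_1$ be the indicator function of $E_1\le E\le E_1+1$.
Pairing Eq.~\eqref{eq:gstar} with $\chi_1\varphi_\F$ would give
\begin{equation}
\sqrt{\xi_\B}\,\ip{\chi_1\varphi_\F}{\varphi_\F}=2\tau\ip{\chi_1\varphi_\F}{Cw}.
\label{eq:shell}
\end{equation}
The average of $|\varphi_\F|^2$ over an energy shell is $E/3N_\F$.
The momentum transfer in a collision is at most a constant times the relative speed, so $|\varphi_\F\,Cw|\le cE^{3/2}\ue^{-2V/\kappa}$ at large $E$.
On the shell, $V$ has the probability density $8\sqrt{V(E-V)}/\pi E^2$, and the average of $|\varphi_\F\,Cw|$ is therefore bounded.
Equation~\eqref{eq:shell} thus fails for large $E_1$, and we conclude that
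\begin{equation}
1<\lim_{\delta\to0}\frac{\Gamma}{\Gamma_{\rm in}}=\frac{\ip{g_*}{Cg_*}}{2\tau}<\infty .
\label{eq:strict}
\end{equation}
In this regime the moment method gives the correct power of $\delta$ but always underestimates the coefficient.

\subsection{Anomalous regime}
\label{subsec:anom}

Now $\cG\to\infty$.
We apply (i) to $\cG^{-1/2}g$, which obeys the required bound by (iii) and whose source tends to zero.
By (ii) and the constraint, every limit point vanishes, so $\cG^{-1/2}\hat K\hat g\to0$ in norm.
The second term in Eq.~\eqref{eq:overlap} is then $o(\cG)$.
Since $G_\B=O(1)$ and $\zeta\to0$, we find $\ip wg=\xi_\B G_\F+o(\cG)$, and hence
\begin{equation}
\Sigma\simeq\xi_\F\delta_\F^2\,G_\F .
\end{equation}
Together with Eq.~\eqref{eq:GF}, this proves Eq.~\eqref{eq:two} and completes the proof of the decay law.

For $m_\B>2m_\F$ the result is
\begin{subequations}
\label{eq:anom}
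\begin{align}
\Gamma&\simeq\frac{\pi\kappa\,\xi_\F ZJ}{2\cos(\pi\kappa/2)}\;
\frac{|\xi_\B\delta|^{1+\kappa}}{\nu_0^\kappa}\,
\Bigl(\kappa\ln\frac{\omega}{|\delta|}\Bigr)^{\gamma},
\label{eq:anomG}\\
\Omega-\Omega_{\rm in}&\simeq-\sgn(\delta)\,\cot\Bigl(\frac{\pi m_\F}{m_\B}\Bigr)\,\Gamma ,
\label{eq:anomO}
\end{align}
\end{subequations}
where $\gamma=1-\kappa/2$ in an isotropic trap and $\gamma=-1-\kappa/2$ for $\lambda\ne1$.
At $m_\B=2m_\F$ in an isotropic trap,
\begin{equation}
\Gamma\simeq\frac{2\xi_\F ZJ}{3\nu_0}\,(\xi_\B\delta)^2\Bigl(\ln\frac{\omega}{|\delta|}\Bigr)^{3/2},\qquad
\Omega-\Omega_{\rm in}=o(\Gamma).
\label{eq:crit}
\end{equation}
In both cases $\Gamma/\Gamma_{\rm in}\to\infty$.
No finite, $\delta$-independent choice of $\tau$ can repair Eq.~\eqref{eq:moment}.

The exponent has a simple interpretation.
A fermion stays locked only if it collides before the detuning shifts its phase, which requires $\nu_\F\gtrsim|\delta|$.
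Apart from logarithms, this fails beyond the radius at which $\ue^{-\beta U_\B}\sim|\delta|/\nu_0$.
The orbit of lowest energy that stays outside this radius is a circle, with energy $2U_\F=\kappa U_\B$.
A fraction of order $(|\delta|/\nu_0)^\kappa$ of the fermions is thus at the edge of locking, and it dissipates at a rate of order $|\delta|$.
The factor 2 in the critical mass ratio is the one in the virial theorem.
Since the unlocked fermions leave the common motion, the frequency moves toward $\omega_\B$, in agreement with Eq.~\eqref{eq:anomO}.

\subsection{Temperature dependence}
\label{subsec:temp}

The exponents $1+\kappa$ and $\gamma$, and the ratio in Eq.~\eqref{eq:anomO}, are independent of the temperature and of the couplings.
At given mass fractions, quantum statistics enters Eq.~\eqref{eq:anomG} only through the fugacities in $Z$ and $\nu_0$.
The coupling $g_{\B\B}$ drops out of the leading term.

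In a nondegenerate gas, $Z\simeq1$ and
\begin{equation}
\nu_0\simeq\sqrt{\frac2\pi}\,\frac{a_{\B\F}^2N_\B\lambda^2\omega^3m_\B^{3/2}}{m_\F^{1/2}\kB T}.
\end{equation}
At given particle numbers the coefficient in Eq.~\eqref{eq:anomG} is then proportional to $(T/a_{\B\F}^2)^\kappa$, whereas $\Gamma_{\rm in}$ is proportional to $T/a_{\B\F}^2$.
The limit $\delta\to0$ is taken first in all these statements; we do not claim uniformity as $T\to0$, $\tau\to0$, or $\lambda\to1$.

\subsection{Connection to experiments}
\label{subsec:exp}

A $^7$Li--$^6$Li mixture with spin-polarized fermions has $\kappa\approx1.71$ and falls under Eq.~\eqref{eq:strict}.
The mixtures $^{87}$Rb--$^{40}$K, $^{23}$Na--$^6$Li, $^{41}$K--$^6$Li, and $^{133}$Cs--$^6$Li are anomalous, with exponents $1+\kappa\approx1.92$, $1.52$, $1.29$, and $1.09$.
Reaching a small detuning in these mixtures requires species-selective confinement.
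In particular, the $^{87}$Rb--$^{40}$K examples of Ref.~\cite{asano} have equal spring constants, and their detuning is not small.
Equation~\eqref{eq:anomO} offers a test that does not involve the scattering length; for $^{23}$Na--$^6$Li the shift tends to $0.93\,\Gamma$ in magnitude.

We have not bounded the corrections to the leading terms, and we expect slow convergence when $\kappa$ is close to 1.
The anomalous damping comes from outer orbits, so trap anharmonicity, finite trap depth, and $p$-wave collisions will limit the range of detunings in which it can be seen.
The mean field also lies outside our derivation.
Its effect on an outer orbit is proportional to the same boson density that sets the collision rate, so it may change the prefactor, the logarithm, and the ratio in Eq.~\eqref{eq:anomO}.

\section{Conclusions}

We have determined the damping of the in-phase dipole mode of a normal Bose--Fermi mixture at small detuning, using the linearized Boltzmann equation with the full collision integrals and no mean field.
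The two clouds lock at every fixed nonzero collision strength, and their common oscillation follows an exponential law up to an error that is small uniformly in time.

For $m_\B<2m_\F$ the damping rate is quadratic in the detuning and strictly larger than the result of the moment method.
For $m_\B>2m_\F$ it is set by fermions on nearly circular orbits outside the bosonic cloud, and it scales as $|\delta|^{1+2m_\F/m_\B}$ with an explicit logarithm and prefactor.
The accompanying frequency shift is $\cot(\pi m_\F/m_\B)$ times the damping rate in magnitude.
At $m_\B=2m_\F$ the quadratic law acquires a factor $[\ln(\omega/|\delta|)]^{3/2}$ in an isotropic trap and survives in an anisotropic one.

\begin{thebibliography}{99}
\bibitem{ferlaino} F.~Ferlaino \emph{et al.}, J. Opt. B \textbf{5}, S3 (2003).
\bibitem{delehaye} M.~Delehaye \emph{et al.}, Phys. Rev. Lett. \textbf{115}, 265303 (2015).
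\bibitem{gensemer} S.~D.~Gensemer and D.~S.~Jin, Phys. Rev. Lett. \textbf{87}, 173201 (2001).
\bibitem{ye} Z.-X.~Ye \emph{et al.}, \emph{Dipole-mode spectrum and hydrodynamic crossover in a resonantly interacting two-species fermion mixture}, arXiv:2502.05006.
\bibitem{kohn} W.~Kohn, Phys. Rev. \textbf{123}, 1242 (1961).
\bibitem{ferrari} G.~Ferrari \emph{et al.}, Phys. Rev. Lett. \textbf{89}, 053202 (2002).
\bibitem{chiacchiera} S.~Chiacchiera, T.~Macr\`i, and A.~Trombettoni, \emph{Dipole oscillations in fermionic mixtures}, arXiv:0911.4965.
\bibitem{asano} Y.~Asano, S.~Watabe, and T.~Nikuni, \emph{Dipole oscillation of a trapped Bose--Fermi-mixture gas in collisionless and hydrodynamic regimes}, arXiv:1909.10178.
\bibitem{bamler} R.~Bamler and A.~Rosch, \emph{Equilibration and approximate conservation laws: Dipole oscillations and perfect drag of ultracold atoms in a harmonic trap}, arXiv:1504.03375.
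\bibitem{bruun} G.~M.~Bruun and C.~J.~Pethick, Phys. Rev. Lett. \textbf{107}, 255302 (2011); arXiv:1109.5709.
\bibitem{goulko} O.~Goulko, F.~Chevy, and C.~Lobo, Phys. Rev. Lett. \textbf{111}, 190402 (2013); arXiv:1307.6395.
\bibitem{carrapatoso} K.~Carrapatoso, J.~Dolbeault, F.~H\'erau, S.~Mischler, C.~Mouhot, and C.~Schmeiser, \emph{Special macroscopic modes and hypocoercivity}, arXiv:2105.04855.
\bibitem{he} L.-B.~He, J.~Ji, and W.-W.~Li, \emph{Equilibria and linear stability for the Boltzmann equation with radial anharmonic confining potentials}, arXiv:2607.20025.
\bibitem{jensen} A.~Jensen and G.~Nenciu, Commun. Math. Phys. \textbf{261}, 693 (2006).
\bibitem{grad} H.~Grad, in \emph{Rarefied Gas Dynamics}, edited by J.~A.~Laurmann (Academic, New York, 1963), Vol.~1, p.~26.
\bibitem{bernhoff} N.~Bernhoff, \emph{Linearized Boltzmann collision operator: I. Polyatomic molecules modeled by a discrete internal energy variable and multicomponent mixtures}, arXiv:2201.01365.
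\bibitem{diperna} R.~J.~DiPerna and P.-L.~Lions, Commun. Pure Appl. Math. \textbf{42}, 729 (1989).
\bibitem{cercignani} C.~Cercignani, R.~Illner, and M.~Pulvirenti, \emph{The Mathematical Theory of Dilute Gases} (Springer, New York, 1994), Chap.~3.
\bibitem{jung} P.~Jung and A.~Rosch, Phys. Rev. B \textbf{75}, 245104 (2007).
\end{thebibliography}
\end{document}
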